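\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\SC}{\mathrm{sc}}

\title{The Optimal Randomized Metric Distortion of Three-Voter Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The metric distortion of a voting rule compares the expected cost of its outcome with the cost of the best candidate, when the rule sees only rankings. For randomized rules, the optimal distortion is $2$ with two voters, and is known to lie between $2.1126$ and $2.1248$ when the electorate is unrestricted. We determine it for three voters and arbitrarily many candidates: it equals $7-2\sqrt6\approx 2.1010$. The upper bound is attained by a stable lottery with a piecewise linear activation function, and its proof needs no computer verification. The problem for an unrestricted number of voters remains open.
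\end{abstract}

\section{Introduction}

A voting rule has to choose a candidate from rankings, although the quality of its choice depends on costs that it cannot see. In the metric model \cite{ABP15}, voters and candidates are points of an unknown metric space, and each voter ranks the candidates by distance. The distortion of a rule is the worst-case ratio between the expected total distance from the voters to the winner and the smallest total distance to any candidate.

As an example, take two candidates $a$ and $b$ at the points $0$ and $2$ of a line, and two voters who disagree about them. The voters may be located at $0$ and $1$, in which case the total distances are $1$ for $a$ and $3$ for $b$. They may also be located at $1$ and $2$, which reverses these values. A rule cannot tell the two cases apart, so in one of them its expected cost is at least twice the optimum. With two voters nothing worse can happen, since Random Dictatorship has distortion $3-2/n$ for $n$ voters \cite{AP17}.

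It was conjectured that $2$ is achievable in every election \cite{GKM17}, but this is false \cite{CR22,PS21}. The optimal value is now known to lie between $2.1126$ \cite{CR22} and $2.1248$ \cite{CFHRWY26}, and determining it is a central open problem in the area. To our knowledge, it has not been determined for any fixed number of voters larger than two. This paper answers the first such case:
\begin{quote}
What is the smallest distortion that a randomized rule can guarantee to three voters, regardless of the number of candidates?
\end{quote}

\subsection{Stable Lotteries}

The strongest known upper bounds come from lotteries that are defined by an equilibrium condition. Stable lotteries were introduced for committee selection by Cheng, Jiang, Munagala and Wang \cite{CJMW20}. Charikar, Lassota, Ramakrishnan, Vetta and Wang \cite{CLRVW25} generalized them by means of an activation function $g$. A voter evaluates a candidate by applying $g$ to the probability that she prefers it to a draw from the lottery, and no candidate may score higher than the lottery itself. Song, Nguyen and Lin \cite{SNL26} use a closely related equilibrium.

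Shah \cite{Shah26} and Cai et al.\ \cite{CFHRWY26} brought these lotteries into metric distortion. The bound $2.1248$ of Cai et al.\ uses a carefully chosen $g$ and a computer-verified, voter-by-voter analysis. They also show that, over all electorates, no $g$-stable lottery has distortion below $2.1232$. Our rule is a member of the same family.

\subsection{Our Work}

Our result is the following.

\begin{theorem}\label{thm:main}
The optimal distortion of a randomized voting rule on elections with three voters is $7-2\sqrt6$.
\end{theorem}

We prove the upper bound in Section \ref{sec:upper}. For three voters it improves on the general bound $2.1248$, and it is smaller than the general lower bound $2.1126$. The activation function has two linear pieces. The main step is an inequality about sets of candidates, which treats the three voters together instead of bounding each of them separately.

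In Section \ref{sec:lower} we prove the matching lower bound. It uses only the metrics with distances in $\{0,1,2,3\}$ that were introduced by Charikar and Ramakrishnan \cite{CR22}. They conjectured that the bounds obtained from such metrics are optimal, and our theorem shows that these metrics do give the optimal bound for three voters. We do not settle their conjecture in general, and we do not improve either bound for unrestricted electorates.

\subsection{Related Work}

Distortion was defined by Procaccia and Rosenschein \cite{PR06}, and its metric version by Anshelevich, Bhardwaj and Postl \cite{ABP15}. For deterministic rules the optimal value is $3$ \cite{ABP15,GHS20,KK22}.

For randomized rules, the lower bound $2$ and the upper bound $3$ appear in \cite{AP17,FFG16}. Charikar and Ramakrishnan \cite{CR22} and Pulyassary and Swamy \cite{PS21} independently raised the lower bound above $2$. The former paper also finds the exact value, about $2.0261$, for three \emph{candidates}. Its bound $2.1126$ uses groups of voters of unequal sizes and does not apply to three voters. Charikar, Ramakrishnan, Wang and Wu \cite{CRWW24} gave the first constant upper bound below $3$. It was lowered to $5/2$ by Frank \cite{Frank26} and Ye \cite{Ye26}, and then further in \cite{Shah26,CFHRWY26}.

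We borrow three ideas from this line of work. The decomposition of a metric into level sets around the optimal candidate is from \cite{CR22,CRWW24}. The use of the equilibrium equalities of a $g$-stable lottery to bound distortion is from \cite{CFHRWY26}. The metrics and the averaging argument in our lower bound are from \cite{CR22}. To realize the lower bound with only three rankings, we use a theorem of Wang and Wang \cite{WW16} on random variables with a constant sum.

\section{Preliminaries}

An instance consists of the following:
\begin{itemize}
\item Three voters $1,2,3$ and a finite set $C$ of candidates.
\item A strict ranking $\succ_v$ of $C$ for each voter $v$. We write $i\succeq_v j$ if $i\succ_v j$ or $i=j$.
\item A pseudometric $d$ on the voters and the candidates that is \emph{consistent} with the rankings, meaning that $i\succ_v j$ implies $d(v,i)\le d(v,j)$.
\end{itemize}
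A randomized rule maps the rankings to a lottery, that is, a probability distribution $p$ on $C$. For $I\subseteq C$ we write $p(I)=\sum_{j\in I}p_j$.

\begin{definition}
The social cost of a candidate $j$ is $\SC(j)=\sum_v d(v,j)$, and that of a lottery is $\SC(p)=\sum_j p_j\,\SC(j)$. The distortion of $p$ is the infimum of all $\gamma$ such that $\SC(p)\le\gamma\min_j\SC(j)$ for every consistent $d$. The distortion of a rule is the supremum, over all profiles of rankings, of the distortion of its lottery.
\end{definition}

Throughout the paper we let
\[
h=1-\frac{\sqrt6}{3}\approx0.18350 .
\]
Then $1+6h=7-2\sqrt6$, and
\begin{equation}\label{eq:h}
3h^2-6h+1=0,\qquad \frac2{11}<h<\frac5{27}<\frac3{16}.
\end{equation}

\subsection{Depth of Candidates and Sets}

Fix a lottery $p$. Each voter $v$ lays out the candidates on $[0,1]$ from best to worst, giving candidate $j$ the interval
\[
[z_v(j),\,z_v(j)+p_j],\qquad\text{where } z_v(j)=p(\{i: i\succ_v j\}).
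\]
If $p_j=0$, this interval is a single point.

For a nonempty set $I\subseteq C$, let $a_v(I)$ be the probability of the longest initial segment of $\succ_v$ that is contained in $I$. Let $b_v(I)$ be the probability of the shortest initial segment that contains $I$. The intervals of the members of $I$ have total length $p(I)$, cover $(0,a_v(I))$, and lie inside $[0,b_v(I)]$. In particular $a_v(I)\le p(I)\le b_v(I)$. Note that $1-b_v(I)$ is the probability of the candidates that $v$ ranks below every member of $I$.

\subsection{The Lottery}

Define $\varphi:[0,1]\to\mathbb R$ by
\[
\varphi(z)=1-z-3\min\{z,h\}=
\begin{cases}1-4z,& z\le h,\\ 1-3h-z,& z\ge h.\end{cases}
\]
This function is continuous and decreasing, and $\varphi(1)=-3h$. By \eqref{eq:h},
\[
\int_0^1\varphi(z)\,dz=\frac12-3h+\frac32h^2=0 .
\]
The \emph{score} of candidate $j$ under $p$ is
\[
S_p(j)=\sum_{v=1}^3\int_0^1\varphi\bigl(z_v(j)+\theta p_j\bigr)\,d\theta .
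\]
We call $p$ \emph{stable} if $S_p(j)\le0$ for every $j$, with equality whenever $p_j>0$. Up to an affine normalization, this is the $g$-stability of \cite{CLRVW25,CFHRWY26} for $g(r)=\varphi(1-r)$. We include the standard existence proof for completeness.

\begin{lemma}\label{lem:exist}
Every election has a stable lottery.
\end{lemma}

\begin{proof}
Scores are continuous in $p$, and $\sum_jp_jS_p(j)=3\int_0^1\varphi=0$ for every $p$. Let $T(p)=\sum_j\max\{S_p(j),0\}$. By Brouwer's theorem, the map
\[
p_j\mapsto\frac{p_j+\max\{S_p(j),0\}}{1+T(p)}
\]
has a fixed point $p$, at which $\max\{S_p(j),0\}=p_jT(p)$ for all $j$. If $T(p)>0$, then every candidate in the support has a positive score, contradicting $\sum_jp_jS_p(j)=0$. Hence all scores are nonpositive. The same identity then forces the scores on the support to be zero.
\end{proof}

\section{Distortion of the Stable Lottery}\label{sec:upper}

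In this section we prove the upper bound of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:upper}
In an election with three voters, every stable lottery has distortion at most $1+6h$.
\end{theorem}

The plan is to slice the metric into level sets around an optimal candidate. Each level set contributes to the excess cost of the lottery, and it also forces the voters to be at some distance from the optimal candidate. We compare these two effects one set at a time.

Fix a lottery $p$, a consistent $d$, and an optimal candidate $o$. For $t\ge0$, let
\[
I_t=\{j\in C: d(o,j)\le t\}.
\]
For a voter $v$ and a nonempty set $I$, define the \emph{charge}
\[
c_v(I)=\min\{b_v(I),h\}-\min\{a_v(I),h\}.
\]
We need three lemmas. The first two are proved in Section \ref{sec:levels}, and the third, which is the main step, in Section \ref{sec:sets}.

\begin{lemma}\label{lem:excess}
For every voter $v$,
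\[
\sum_jp_j\,d(v,j)-d(v,o)\le\int_0^\infty\bigl(1-b_v(I_t)\bigr)\,dt .
\]
\end{lemma}

\begin{lemma}\label{lem:charge}
For every voter $v$,
\[
\int_0^\infty c_v(I_t)\,dt\le 2h\,d(v,o).
\]
\end{lemma}

\begin{lemma}\label{lem:set}
If $p$ is stable, then every nonempty $I\subseteq C$ satisfies
\[
\sum_{v=1}^3\bigl(1-b_v(I)\bigr)\le3\sum_{v=1}^3c_v(I).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Every $I_t$ contains $o$, so it is nonempty. Applying Lemmas \ref{lem:excess}, \ref{lem:set} and \ref{lem:charge} in this order gives
\[
\SC(p)-\SC(o)\le\int_0^\infty\sum_v\bigl(1-b_v(I_t)\bigr)\,dt
\le3\sum_v\int_0^\infty c_v(I_t)\,dt\le6h\,\SC(o).\qedhere
\]
\end{proof}

\subsection{Level Sets}\label{sec:levels}

\begin{proof}[Proof of Lemma \ref{lem:excess}]
If $j\succeq_vk$, then $d(v,j)\le d(v,k)\le d(v,o)+d(o,k)$. Hence
\[
d(v,j)-d(v,o)\le\min_{k:\,j\succeq_vk}d(o,k).
\]
The minimum exceeds $t$ exactly when $v$ ranks $j$ below every member of $I_t$. For $j$ drawn from $p$, this event has probability $1-b_v(I_t)$. Integrating over $t$ proves the lemma.
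\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:charge}]
If $i\succeq_vk$, then
\begin{equation}\label{eq:inv}
d(o,i)\le d(o,v)+d(v,i)\le d(o,v)+d(v,k)\le2d(v,o)+d(o,k).
\end{equation}
Fix $z\in(0,h)$, and let $j$ be a candidate whose interval for $v$ contains $z$. Suppose that $a_v(I_t)<z<b_v(I_t)$. The first inequality implies that some $i\succeq_vj$ lies outside $I_t$. The second implies that some $k$ with $j\succeq_vk$ lies inside $I_t$. Therefore
\[
\min_{k:\,j\succeq_vk}d(o,k)\le t<\max_{i:\,i\succeq_vj}d(o,i).
\]
By \eqref{eq:inv}, these values of $t$ lie in an interval of length at most $2d(v,o)$. Since $c_v(I_t)$ is the measure of $\{z\in(0,h):a_v(I_t)<z<b_v(I_t)\}$, the lemma follows by exchanging the integrals over $z$ and $t$.
\end{proof}

\subsection{The Inequality for Sets}\label{sec:sets}

\begin{proof}[Proof of Lemma \ref{lem:set}]
We first enlarge $I$. Let $\ell_v$ be the member of $I$ that $v$ likes least, and replace $I$ by
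\[
\{j: j\succeq_v\ell_v\text{ for all }v\}.
\]
This keeps every $b_v$ and does not decrease any $a_v$, so it suffices to prove the lemma for the new set. Write $a_v,b_v$ for its parameters and $s=p(I)$. Every candidate outside $I$ is now ranked below all of $I$ by at least one voter, so
\begin{equation}\label{eq:closed}
1-s\le\sum_v(1-b_v).
\end{equation}
Put $m_v=\min\{a_v,h\}$, $M=\sum_vm_v$ and $y_v=\varphi(b_v)$. Then $0\le m_v\le\min\{s,h\}$ and $-3h\le y_v\le\varphi(s)$. The claim of the lemma is
\begin{equation}\label{eq:goal}
\sum_v(y_v+3m_v)\le0 .
\end{equation}

If $s=0$, then all $m_v$ vanish, and any $i\in I$ satisfies $p_i=0$ and $z_v(i)\le b_v$. Thus $\sum_vy_v\le S_p(i)\le0$. If $s=1$, then $y_v=-3h$ for all $v$, and \eqref{eq:goal} holds as well. From now on, let $0<s<1$.

Consider the integral of $\varphi$ over the intervals of the members of $I$, as laid out by $v$. The part $[0,m_v]$ contributes $m_v-2m_v^2$. The remaining part has length $s-m_v$ and lies in $[0,b_v]$, where $\varphi(z)\ge y_v+(b_v-z)$. So the integral is at least
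\[
f_v=m_v-2m_v^2+(s-m_v)y_v+\tfrac12(s-m_v)^2 .
\]
The three integrals add up to $\sum_{j\in I}p_jS_p(j)=0$. Hence $\sum_vf_v\le0$.

We now assume that \eqref{eq:goal} fails and show that $\sum_vf_v>0$, which is a contradiction. From here on we treat the $y_v$ as free variables. Lowering $y_v$ does not increase $f_v$, because $s\ge m_v$, so we may lower these variables before proving positivity.

\medskip
\noindent\textbf{Case I} ($s\le h$). Let $u_v=1-4s-y_v\ge0$. Expanding $f_v$ gives
\begin{equation}\label{eq:small}
\sum_vf_v=s\sum_v(y_v+3m_v)+\frac32\Bigl(s^2-\sum_vm_v^2\Bigr)+\sum_vm_vu_v .
\end{equation}
If $\sum_vm_v^2\le s^2$, this is positive.

Otherwise, number the voters so that $m_1\ge m_2\ge m_3$. Since $m_1\le s$, we have $m_2>0$, and we also have $M>s$. Lower the $y_v$, keeping each of them at least $-3h$, until $\sum_vy_v=-3M$. This is possible because $M\le3h$. Now
\[
u_1+u_2=2-8s+3M+y_3\ge2-8s+3M-3h,
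\]
and
\[
\sum_vm_v^2-s^2\le m_2^2+m_3^2\le m_2(m_2+m_3)\le\tfrac23m_2M .
\]
Since $\sum_vm_vu_v\ge m_2(u_1+u_2)$, Equation \eqref{eq:small} yields
\[
\sum_vf_v\ge m_2(2-8s-3h+2M)\ge m_2(2-9h)>0 .
\]

\medskip
\noindent\textbf{Case II} ($s>h$). Here $b_v>h$, so $y_v=g_v-3h$ with $g_v=1-b_v$. Let
\[
D=1-s,\qquad G=\sum_vg_v,\qquad n_v=h-m_v,\qquad N=\sum_vn_v=3h-M .
\]
We have $0\le g_v\le D$. The failure of \eqref{eq:goal} says that $G>3N$, and \eqref{eq:closed} says that $G\ge D$. Lower the $g_v$, keeping them nonnegative, until
\[
G=\max\{D,3N\}.
\]
With $e_v=D-g_v\in[0,D]$, expanding $f_v$ gives
\begin{equation}\label{eq:large}
\sum_vf_v=sG-9hs+\frac32s^2+\sum_vm_v\Bigl(3h+e_v-\frac32m_v\Bigr).
\end{equation}

Suppose first that $M\le h$. The last sum in \eqref{eq:large} is at least $\frac32hM$, and $G\ge9h-3M$. Therefore
\[
\sum_vf_v\ge\frac32s^2-\Bigl(3s-\frac32h\Bigr)M\ge\frac32(s-h)^2>0 .
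\]

Suppose next that $M>h$. Then $N<2h$, and since $D<1<6h$, we get $G<6h$. Let $\varepsilon=s-h=1-h-D>0$. Substituting $m_v=h-n_v$ and $\sum_ve_v=3D-G$ in \eqref{eq:large}, and using \eqref{eq:h}, we obtain
\begin{equation}\label{eq:large2}
\sum_vf_v=G\varepsilon-3(1-4h)D+\frac32D^2-\sum_vn_ve_v-\frac32\sum_vn_v^2 .
\end{equation}
We bound this expression in two ranges of $G$.

\emph{The range $3h\le G<6h$.} Write $G=3(h+r)$ with $0\le r<h$. The numbers $n_v$ lie in $[0,h]$ and add up to at most $h+r$. Thus $\sum_vn_v^2\le h^2+r^2$. If $e'\ge e''$ are the two largest of the $e_v$, then also
\[
\sum_vn_ve_v\le he'+re''=(h-r)e'+r(e'+e'')\le(h-r)D+r(3D-G).
\]
Substitute these bounds in \eqref{eq:large2}, and put $\rho=h-r\in(0,h]$. Using \eqref{eq:h} again,
\begin{align}
\sum_vf_v
&\ge3h-\frac92h^2-(3-8h)D+\frac32D^2+r(3-5D)+\frac32r^2\nonumber\\
&=\frac32\varepsilon^2-5\varepsilon\rho+\frac32\rho^2+(2-8h)\rho\nonumber\\
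&=\frac32\Bigl(\varepsilon-\frac53\rho\Bigr)^2+\rho\Bigl(2-8h-\frac83\rho\Bigr).\label{eq:square}
\end{align}
This is positive, because $\rho\le h<3/16$.

\emph{The range $D\le G\le3h$.} Since $N\le G/3$, we have $\sum_vn_ve_v\le DG/3$ and $\sum_vn_v^2\le G^2/9$. By \eqref{eq:large2},
\[
\sum_vf_v\ge G\varepsilon-\frac13DG-\frac16G^2-3(1-4h)D+\frac32D^2 .
\]
The right-hand side is concave in $G$, so it is enough to check the two ends of the range. At $G=D$ it equals $(11h-2)D$, which is positive by \eqref{eq:h}. At $G=3h$ it equals \eqref{eq:square} with $\rho=h$, which is positive too. This completes Case II and the proof.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

We now show that no rule can improve on the stable lottery.

\begin{theorem}\label{thm:lower}
For every $\delta>0$, there is an election with three voters in which every lottery has distortion at least $1+6h-\delta$.
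\end{theorem}

The idea is to put weights on the candidates so that every candidate has almost the same total weight ranked above it. Each voter has her own favorite, which receives weight $h$, and the remaining weight is spread over many light candidates. The following two lemmas are proved in Section \ref{sec:lowerproofs}. The first is the averaging argument of \cite{CR22}. The second tells us how to order the light candidates.

\begin{lemma}\label{lem:avg}
Suppose that the three voters have distinct favorites $t_1,t_2,t_3$. Let $q$ be a probability distribution on $C$ with $q_{t_1}=q_{t_2}=q_{t_3}=h$. If every candidate $j$ satisfies
\[
\sum_{v=1}^3q(\{i:i\succ_vj\})\ge L,
\]
then every lottery has distortion at least $1+2L/(3-3h)$.
\end{lemma}

\begin{lemma}\label{lem:mix}
There is a random vector $(Z_1,Z_2,Z_3)$ with $Z_1+Z_2+Z_3=3-9h$ such that each $Z_v$ is uniformly distributed on
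\[
[h,\,2-8h]\cup[2-7h,\,1-h].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The candidates are $t_1,t_2,t_3$, each of weight $h$, and $K$ light candidates, each of weight $(1-3h)/K$. Give every light candidate $j$ an independent copy $(Z_1^j,Z_2^j,Z_3^j)$ of the vector in Lemma \ref{lem:mix}. With indices taken modulo $3$, voter $v$ ranks the candidates as follows:
\begin{enumerate}
\item the candidate $t_v$;
\item the light candidates with $Z_v^j\le2-8h$, in increasing order of $Z_v^j$;
\item the candidate $t_{v+1}$;
\item the other light candidates, in increasing order of $Z_v^j$;
\item the candidate $t_{v+2}$.
\end{enumerate}
Ties have probability zero.

The two intervals in Lemma \ref{lem:mix} have total length $1-3h$. The first begins at $h$, and the gap between them has length $h$. Fix $\xi>0$. By the Glivenko--Cantelli theorem, for large $K$ there is an outcome with the following two properties for every voter $v$. The weight that $v$ ranks above any light candidate $j$ is at least $Z_v^j-\xi$. The weight that she ranks above $t_{v+1}$ is at least $2-8h-\xi$.

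Summing over the voters, every light candidate has weight at least $3-9h-3\xi$ above it. For each $t_v$ the sum is at least $0+(2-8h-\xi)+(1-h)=3-9h-\xi$. By Lemma \ref{lem:avg}, every lottery has distortion at least
\[
1+\frac{2(1-3h-\xi)}{1-h}=1+6h-\frac{2\xi}{1-h},
\]
where we used $1-3h=3h(1-h)$. It remains to take $\xi$ small.
\end{proof}

Lemma \ref{lem:exist} and Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

\subsection{Metrics and Couplings}\label{sec:lowerproofs}

\begin{proof}[Proof of Lemma \ref{lem:avg}]
For each candidate $i$, we define a consistent pseudometric $d_i$. Distinct candidates are at distance $2$. A voter whose favorite is $i$ is placed at the same point as $i$. Any other voter $v$ is at distance $1$ from each $j\succeq_vi$, at distance $3$ from each remaining candidate, and at distance $2$ from every other voter who is not placed at $i$. A triangle on distinct points has sides $(2,2,2)$, or has one side $2$ and two sides in $\{1,3\}$. So the triangle inequality holds, and consistency is immediate.

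Let $\tau_i\in\{0,1\}$ be the number of voters whose favorite is $i$. Under $d_i$ we have
\[
\SC(i)=3-\tau_i,\qquad\SC(j)-\SC(i)=2\,|\{v:i\succ_vj\}| .
\]
Thus a lottery $p$ of distortion $\gamma$ satisfies
\[
2\sum_jp_j\,|\{v:i\succ_vj\}|\le(\gamma-1)(3-\tau_i)\qquad\text{for every }i.
\]
Multiplying by $q_i$ and summing over $i$ gives $2L\le(\gamma-1)(3-3h)$.
\end{proof}

For Lemma \ref{lem:mix} we use the following known result.

\begin{theorem}[Wang and Wang \cite{WW16}]\label{thm:ww}
Let $F_1,\dots,F_k$ be distributions with means $\mu_i$, supported on bounded intervals $[\alpha_i,\beta_i]$. Suppose that their densities on these intervals are all nonincreasing or all nondecreasing, and let $\Lambda=\max_i(\beta_i-\alpha_i)$. If
\[
\sum_i\alpha_i+\Lambda\le\sum_i\mu_i\le\sum_i\beta_i-\Lambda,
\]
then there are random variables $X_i\sim F_i$ on a common probability space whose sum is almost surely constant.
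\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:mix}]
Let $u=1-4h$, $w=1-5h$ and $\eta=6h-1$. These numbers are positive, and $u=2w+\eta$. After subtracting $1-3h$ from each coordinate, we need three variables with sum zero, each uniform on $A\cup H$, where
\[
A=[-u,w],\qquad H=[u,u+\eta].
\]
The first moment of Lebesgue measure on $A\cup H$ is
\[
\tfrac12(w^2+4h^2-2u^2)=\tfrac12(-1+6h-3h^2)=0 .
\]

Let $\theta=2(\eta-w)/w$. The bounds $2/11<h<5/27$ are equivalent to $0<\theta<1$. Split Lebesgue measure on $A$ into two measures $Y$ and $R$ with the following densities:
\[
\begin{array}{c|cccc}
 &[-u,-2w]&(-2w,-w]&(-w,0]&(0,w]\\\hline
Y&1&1-\theta/4&3\theta/4&0\\
R&0&\theta/4&1-3\theta/4&1
\end{array}
\]
The density of $Y$ is nonincreasing on $[-u,0]$, and its mass is $\eta+w+\theta w/2=2\eta$. The density of $R$ is nondecreasing on $[-2w,w]$, and its first moment is
\[
-\frac{\theta}{4}\cdot\frac{3w^2}{2}-\Bigl(1-\frac{3\theta}{4}\Bigr)\frac{w^2}{2}+\frac{w^2}{2}=0 .
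\]
Let $\bar Y$ and $\bar R$ be the normalizations of $Y$ and $R$, and let $\bar H$ be the uniform distribution on $H$. Then $\bar R$ has mean zero. Since the total first moment is zero and $Y$ has twice the mass of $H$, the means of $\bar H,\bar Y,\bar Y$ also add up to zero.

We apply Theorem \ref{thm:ww} twice. For $(\bar H,\bar Y,\bar Y)$ we have $\Lambda=u$, and the condition reads $0\le0\le\eta$. For $(\bar R,\bar R,\bar R)$ we have $\Lambda=3w$, and it reads $-3w\le0\le0$. So both triples have couplings with sum zero.

With probability $3\eta/(1-3h)$, draw from the first coupling and permute the coordinates uniformly at random. Otherwise, draw from the second. As $R$ has mass $1-3h-3\eta$, every coordinate has constant density $1/(1-3h)$ on $A\cup H$.
\end{proof}

\section{Future Directions}

We have determined the optimal randomized distortion for three voters, with no restriction on the candidates or on the metric. Two questions are immediate.
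\begin{itemize}
\item What is the optimal distortion for four voters, or for any larger fixed number? Lemmas \ref{lem:excess} and \ref{lem:charge} hold for every electorate. Only Lemma \ref{lem:set} and the choice of $\varphi$ depend on there being three voters.
\item What happens when there are three rankings, held by groups of unequal sizes? Theorem \ref{thm:upper} covers three groups of equal size, since the voters of a group can be replaced by the one among them who is closest to the optimal candidate without decreasing the excess bound of Lemma \ref{lem:excess} or increasing the optimal cost. For unequal groups, it may help to give each group its own activation function.
\end{itemize}
The main problem, closing the gap between $2.1126$ and $2.1248$ for unrestricted electorates, remains open.

\end{document}
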